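\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\newcommand{\mbf}{\mathbf}
\newcommand{\op}{\operatorname}
\newcommand{\AND}{\ \&\ }
\newcommand{\OR}{\ \mathrm{OR}\ }
\newcommand{\sq}{\sqsubseteq}
\newcommand{\nsq}{\not\sqsubseteq}
\newcommand{\pq}{\preccurlyeq}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\nleq}{\nleqslant}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[The positive theory of free lattices]{The positive theory of free lattices: decidability in infinite rank, arithmetic in finite rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We settle the decision problem for the positive first-order theory of free lattices, in every rank. The positive theory of a free lattice of infinite rank, which is also the positive theory of the class of all lattices, is decidable. More generally, one can decide in exponential time whether a positive formula follows from a finite presentation; thus solvability of systems of equations is decidable in every finitely presented lattice. In contrast, for $3 \leq n < \omega$ the positive theory of $\mbf F_n$ is many-one equivalent to true arithmetic, and its $\exists\forall\exists$-fragment is already undecidable. Finally, we answer a question of Nation and Paolini by showing that the Dedekind--MacNeille completion and the ideal lattice of $\mbf F_n$ satisfy the same positive sentences.
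\end{abstract}

\maketitle

\section{Introduction}

Two fragments of first-order logic have been central to the model theory of free algebras: the universal sentences, and the positive sentences, which may have any quantifiers but no negations. Positive sentences pass to homomorphic images, so the positive theory of a free algebra of rank $n$ is the positive theory of all $n$-generated algebras of the variety. For free groups, Makanin \cite{Mak} proved that both fragments are decidable, and by Merzlyakov \cite{Mer} the positive theory does not depend on the rank $n \geq 2$. For free semigroups the positive theory is decidable in countable rank \cite{VR}, but not in finite rank $n \geq 2$ \cite{Dur}.

Nation and Paolini began the model theory of free lattices in \cite{NPI}, where the decidability of the positive theory is listed among the basic problems on free objects. The main theorems of \cite{NPII} are the decidability of the universal theory of infinite free lattices, and the fact that the free lattices $\mbf F_n$ of finite rank have pairwise different positive theories. In \cite{NPIII} they showed that the full theory of an infinite free lattice is undecidable, by a coding which relies on negation. These papers leave the following questions open; the third is asked explicitly in \cite[Section~1]{NPI}.
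\begin{itemize}
\item Is the positive theory of a free lattice of infinite rank decidable?
\item Is the positive theory of $\mbf F_n$ decidable, for $3 \leq n < \omega$?
\item Do the Dedekind--MacNeille completion $\op{DM}(\mbf F_n)$ and the ideal lattice $\op{Id}(\mbf F_n)$ have the same positive theory?
\end{itemize}
We answer all three. The first has an affirmative answer, and the algorithm can also accommodate hypotheses.

\begin{thm}\label{thm:dec}
There is an algorithm, running in exponential time, which decides whether a sentence
\[ \forall \mbf a \,(\theta(\mbf a) \to \varphi(\mbf a)), \qquad \theta \text{ quantifier-free}, \quad \varphi \text{ positive}, \]
holds in all lattices. In particular the positive theory of lattices, which is the positive theory of\/ $\mbf F_\kappa$ for every infinite $\kappa$, is decidable.
\end{thm}

For quantifier-free $\varphi$ this is Skolem's 1920 solution of the word problem for finitely presented lattices \cite{Sko}, which contains the case of free lattices treated later by Whitman \cite{Whi}. Theorem~\ref{thm:dec} extends it to arbitrary quantifier prefixes. Positivity cannot be dropped: a single negated atom makes the problem undecidable (Subsection~\ref{sub:conseq}).

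\begin{cor}\label{cor:dec}
Let $\mbf L$ be a lattice given by a finite presentation.
\begin{enumerate}[(1)]
\item One can decide, uniformly in the presentation, whether a finite system of equations with coefficients in $\mbf L$ has a solution in $\mbf L$.
\item The positive theory with constants of the free product $\mbf L * \mbf F_{\aleph_0}$ is decidable.
\end{enumerate}
Moreover, unification modulo the theory of lattices, with arbitrary free constants and function symbols, is decidable.
\end{cor}

We outline the proof. A standard argument, see \cite{BS, VR}, turns the quantifiers of $\varphi$ into a system of equations in which each unknown may involve only certain generators. The method of \cite{NPII} is a reduction to finite bounded lattices. That route is closed to us, since there is a positive sentence which fails in $\mbf F_n$ and holds in all its finite bounded quotients \cite{NPI}. Instead we attach to each element its \emph{type}, namely the sets of subterms of the system which lie below and above it, and we rebuild a solution using only one element for each type. There are finitely many types, and those which can be built are found by a closure process. No result of \cite{NPII} or \cite{NPIII} is used.

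In finite rank the answer is the opposite one, in the strongest possible sense.

\begin{thm}\label{thm:arith}
Let $3 \leq n < \omega$. The positive theory of\/ $\mbf F_n$ is many-one equivalent to the theory of $(\mathbb N,+,\cdot)$. The set of positive $\exists\forall\exists$-sentences true in $\mbf F_n$ is undecidable.
\end{thm}

This strengthens the finite rank case of \cite{NPIII} in two ways: it removes negation, and it determines the degree of unsolvability. Since $\mbf F_1$ and $\mbf F_2$ are finite, the positive theory of $\mbf F_\kappa$ is decidable exactly when $\kappa \leq 2$ or $\kappa$ is infinite.

\begin{cor}\label{cor:arith}
Let $3 \leq n < \omega$.
\begin{enumerate}[(1)]
\item Every first-order sentence can be effectively converted into a positive sentence with the same truth value in $\mbf F_n$.
\item The set of positive sentences true in all $n$-generated lattices is not arithmetical.
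\item For every finitely generated lattice $\mbf L$, the positive theory with constants of\/ $\mbf L * \mbf F_n$ is not arithmetical.
\end{enumerate}
\end{cor}

The difficulty in Theorem~\ref{thm:arith} is the universal quantifier. A positive formula cannot say ``for every $w$ which codes a number'', as this is an implication. We therefore cover an interval of $\mbf F_n$ by cells $[p_k,d_k]$, $k \in \mathbb N$, together with one limit point, and we let an arbitrary element stand for the number of its cell. The main work is to say, without negation, that $p$ and $d$ are the two ends of the \emph{same} cell. This is done by matching both of them with a descending chain.

Our last result is much easier.

\begin{thm}\label{thm:DM}
For $3 \leq n < \omega$, the lattices $\op{DM}(\mbf F_n)$ and $\op{Id}(\mbf F_n)$ satisfy the same positive sentences.
\end{thm}

Corollary~\ref{cor:arith}(1) concerns sentences. We do not know whether it extends to formulas, nor what happens when the finite rank is not fixed.

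\begin{prob}
Is the relation $u \nleq v$ definable in $\mbf F_n$, $3 \leq n < \omega$, by a positive formula?
\end{prob}

\begin{prob}
Is the set of positive sentences true in all finitely generated lattices decidable?
\end{prob}

The paper is organized as follows. Section~\ref{sec:strategy} reduces Theorem~\ref{thm:dec} to a finite criterion, and Section~\ref{sec:implement} proves that the criterion is correct. Section~\ref{sec:finite}, which is independent of these two, proves Theorem~\ref{thm:arith}. Section~\ref{sec:DM} proves Theorem~\ref{thm:DM}.

\subsection{Notation}

Lattices and tuples are written in boldface. We write $u+v$ for join, $uv$ for meet, and $\downarrow\! u$ for $\{w : w \leq u\}$. Atomic formulas are inequalities $s \leq t$ between lattice terms, and positive formulas are built from them by $\&$, $\mathrm{OR}$, $\exists$ and $\forall$. Positive formulas are preserved by surjective homomorphisms, and positive existential formulas by all homomorphisms. Our general reference is \cite{FJN}.

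\section{The strategy for decidability of the positive theory}\label{sec:strategy}

In this section we pass from a sentence to a system of equations, and then state a finite criterion for that system to have a solution.

\subsection{Finitely presented lattices}

A \emph{partial lattice} $\mbf Q$ is an ordered set in which some least upper bounds $q = q_1+q_2$ and some greatest lower bounds $q = q_1q_2$ are declared. An \emph{ideal} of $\mbf Q$ is a down-set, possibly empty, closed under the declared joins; \emph{filters} are dual. We write $\op{FP}(\mbf Q)$ for the lattice generated by $Q$ subject to the order and the declared operations. We need two classical results; both are presented in \cite{FN16}.

\begin{fact}[Dean \cite{Dean}]\label{fact:dean}
Let $\mbf Q$ be a finite partial lattice. Then $Q$ is an ordered subset of $\op{FP}(\mbf Q)$, and the following hold for all $s,t,u,v \in \op{FP}(\mbf Q)$.
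\begin{enumerate}[(1)]
\item If $uv \leq s+t$, then $u \leq s+t$, or $v \leq s+t$, or $uv \leq s$, or $uv \leq t$, or $uv \leq q \leq s+t$ for some $q \in Q$.
\item If $q \in Q$ and $q \leq s+t$, then $q$ belongs to the ideal of\/ $\mbf Q$ generated by $\{q' \in Q : q' \leq s \text{ or } q' \leq t\}$. The dual statement also holds.
\end{enumerate}
\end{fact}

\begin{fact}[Skolem \cite{Sko}]\label{fact:skolem}
Let $\mbf L$ be the lattice presented by generators $\mbf a$ and a finite conjunction $\theta(\mbf a)$ of atomic formulas. The values in $\mbf L$ of the generators and of the subterms of $\theta$ form a partial lattice $\mbf P$ with $\op{FP}(\mbf P) = \mbf L$, and $\mbf P$ can be computed in polynomial time.
\end{fact}

\subsection{From quantifiers to equations}

Fix a sentence $\forall \mbf a\,(\theta(\mbf a) \to \varphi(\mbf a))$ in which $\theta$ is a finite, possibly empty, conjunction of atomic formulas and $\varphi$ is positive. Adding dummy variables, we may assume that $\mbf a$ is not empty and that $\varphi$ is
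\[ \forall x_1 \exists y_1 \cdots \forall x_k \exists y_k \ \psi(\mbf a,\mbf x,\mbf y), \]
with $\psi$ positive and quantifier-free. Let $\mbf L$ and $\mbf P$ be as in Fact~\ref{fact:skolem}. Obtain $\mbf Q$ from $\mbf P$ by adding $x_1,\dots,x_k$ as new elements, comparable with nothing else, and put $\mbf M = \op{FP}(\mbf Q) = \mbf L * \mbf F_k$. For $0 \leq \ell \leq k$, let $\mbf M_\ell$ be the sublattice generated by $P \cup \{x_1,\dots,x_\ell\}$.

If $m > \ell$, then no element of $M_\ell$ is comparable with $x_m$. To see this, map $\mbf M$ to the two-element lattice, sending $x_m$ to one element and the rest of $Q$ to the other.

By a \emph{solution} we mean a tuple $\mbf b$ such that $b_i \in M_i$ for all $i$ and $\mbf M \models \psi(\mbf a,\mbf x,\mbf b)$.

\begin{lm}\label{lm:reduction}
Let $Y$ be an infinite set. The following are equivalent:
\begin{enumerate}[(1)]
\item $\forall \mbf a\,(\theta(\mbf a) \to \varphi(\mbf a))$ holds in all lattices;
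\item $\mbf L * \mbf F(Y) \models \varphi(\mbf a)$;
\item there is a solution.
\end{enumerate}
\end{lm}

\begin{proof}
Clearly (1) implies (2). Assume (2). Choose $x_1' \in Y$ as the value of $x_1$, and let $b_1'$ be a witness for $y_1$, written as a term in $P \cup Y$. Choose as the value of $x_2$ some $x_2' \in Y$ which has not occurred so far, let $b_2'$ be a witness for $y_2$, and so on. Map $\mbf L * \mbf F(Y)$ to $\mbf M$ by fixing $\mbf L$, sending $x_i'$ to $x_i$, and sending the rest of $Y$ into $P$. The images of the $b_i'$ form a solution.

Assume (3), and write $b_i$ as a term $t_i(\mbf a,x_1,\dots,x_i)$. In any lattice, a tuple satisfying $\theta$ together with arbitrary values for $\mbf x$ determines a homomorphism from $\mbf M$, which preserves $\psi$. Hence the terms $t_i$ are Skolem functions for $\varphi$, and (1) holds.
\end{proof}

\subsection{Diagrams and types}

Let $S$ be the finite set consisting of the elements of $Q$, the variables $y_1,\dots,y_k$, and the compound subterms of $\psi$. Here each variable $a_i$ is read as an element of $P$. A \emph{formal join} is a compound subterm $s = s_1+s_2$ of $\psi$, and a \emph{formal meet} is a compound subterm $s = s_1s_2$.

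\begin{defn}
A \emph{diagram} is a quasi-order $\pq$ on $S$ such that:
\begin{enumerate}[(D1)]
\item on $Q$ it agrees with the order of $\mbf Q$;
\item $\psi$ is true when each atom $s \leq t$ is read as $s \pq t$;
\item if $s = s_1+s_2$ is a formal join, then $s_1,s_2 \pq s$, and every $q \in Q$ with $q \pq s$ belongs to the ideal of $\mbf Q$ generated by $\{q' \in Q : q' \pq s_1 \text{ or } q' \pq s_2\}$;
\item the dual of (D3) holds for formal meets.
\end{enumerate}
\end{defn}

Fix a diagram. A \emph{type} is a pair $\tau = (\tau^-,\tau^+)$, where $\tau^-$ is a down-set of $(S,\pq)$, $\tau^+$ is an up-set, and $s \pq t$ for all $s \in \tau^-$ and $t \in \tau^+$. Types are ordered by
\[ \sigma \leq \tau \quad\text{iff}\quad \sigma^- \subseteq \tau^- \text{ and } \sigma^+ \supseteq \tau^+ . \]
(Such pairs also appear in Day's partial completion \cite{Day}, which is used in \cite{NPII}.) For $s \in S$ put $[s] = (\{t : t \pq s\},\{t : s \pq t\})$. Then $[s] \leq \tau$ iff $s \in \tau^-$, and $\tau \leq [s]$ iff $s \in \tau^+$. An \emph{$\ell$-type} is a type which is incomparable with $[x_m]$ for every $m > \ell$.

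\begin{defn}\label{def:over}
Let $E$ be a set of types. A type $\tau$ is a \emph{join over $E$} if:
\begin{enumerate}[(1)]
\item some member of $E$ lies below $\tau$;
\item for every formal meet $s = s_1s_2$ with $[s] \leq \tau$, we have $[s_1] \leq \tau$, or $[s_2] \leq \tau$, or $[s] \leq \sigma \leq \tau$ for some $\sigma \in E$.
\end{enumerate}
A \emph{meet over $E$} is defined dually.
\end{defn}

Put $E_{-1} = \{[q] : q \in Q\}$. For $\ell = 0,\dots,k$, obtain $E_\ell$ from $E_{\ell-1}$ as follows. As long as possible, add one new $\ell$-type which is a join or a meet over the set built so far. We call this \emph{round $\ell$}. The diagram is \emph{successful} if $[s] \in E_k$ for all $s \in S$, and $[y_i]$ is an $i$-type belonging to $E_i$ for all $i$.

\begin{lm}[Main Lemma]\label{lm:main}
There is a solution if and only if there is a successful diagram.
\end{lm}

\section{Implementing the strategy}\label{sec:implement}

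We prove the two directions of Lemma~\ref{lm:main} in turn.

\subsection{From a solution to a diagram}

\begin{lm}
If there is a solution, then there is a successful diagram.
\end{lm}

\begin{proof}
A solution gives each $s \in S$ a value $\bar s \in M$. Put $s \pq t$ iff $\bar s \leq \bar t$. This is a diagram by Fact~\ref{fact:dean}. For $w \in M$ let
\[ \op{tp}(w) = (\{s \in S : \bar s \leq w\},\ \{s \in S : w \leq \bar s\}). \]
The map $\op{tp}$ preserves order, $\op{tp}(\bar s) = [s]$, and $\op{tp}(w)$ is an $\ell$-type whenever $w \in M_\ell$. So it is enough to show that $\op{tp}(w) \in E_\ell$ for all $w \in M_\ell$.

We use induction on a term for $w$ in the generators of $\mbf M_\ell$. For a generator, $\op{tp}(w) \in E_{-1}$. Let $w = w_1+w_2$, where $\op{tp}(w_1), \op{tp}(w_2) \in E_\ell$. These two types lie below $\op{tp}(w)$. Suppose that $s = s_1s_2$ is a formal meet with $\bar s \leq w$. By Fact~\ref{fact:dean}(1), either some $\bar s_i \leq w$, or $\bar s \leq u \leq w$ for some $u \in \{w_1,w_2\} \cup Q$. In the second case $[s] \leq \op{tp}(u) \leq \op{tp}(w)$ and $\op{tp}(u) \in E_\ell$. Thus $\op{tp}(w)$ is an $\ell$-type which is a join over $E_\ell$, and so it belongs to $E_\ell$. The case $w = w_1w_2$ is dual.
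\end{proof}

\subsection{From a diagram to a solution}

The recursion in the next proof is modelled on the construction of order-preserving transversals by Freese and Nation \cite{FN78}.

\begin{lm}
If there is a successful diagram, then there is a solution.
\end{lm}

\begin{proof}
List $E_k$ in the order of its construction, beginning with $E_{-1}$. Define $\nu : E_k \to M$ as follows. Put $\nu([q]) = q$ for $q \in Q$; this is unambiguous by (D1). For a later type $\tau$, put
\[ \nu(\tau) = \sum \{\nu(\sigma) : \sigma \text{ precedes } \tau,\ \sigma \leq \tau\} \]
if $\tau$ was added as a join, and
\[ \nu(\tau) = \prod \{\nu(\sigma) : \sigma \text{ precedes } \tau,\ \sigma \geq \tau\} \]
if it was added as a meet. (If both descriptions apply, choose one.) These sets are not empty, by Definition~\ref{def:over}(1). Write $b(s) = \nu([s])$ for $s \in S$.

\smallskip\noindent\emph{Claim 1. The map $\nu$ preserves order.}
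We show this for initial segments of the list, by induction. For $E_{-1}$ it is (D1). Suppose that $\tau$ was added as a join and that $\sigma$ precedes $\tau$. If $\sigma \leq \tau$, then $\nu(\sigma)$ is a joinand of $\nu(\tau)$. If $\tau \leq \sigma$, then each joinand $\nu(\sigma')$ of $\nu(\tau)$ has $\sigma' \leq \sigma$, so $\nu(\sigma') \leq \nu(\sigma)$ by induction. Hence $\nu(\tau) \leq \nu(\sigma)$. Meets are dual.

\smallskip\noindent\emph{Claim 2. If $s = s_1+s_2$ is a formal join, then $b(s) = b(s_1)+b(s_2)$; and dually.}
Put $u = b(s_1)+b(s_2)$. By (D3) and Claim~1, $u \leq b(s)$. For the converse we show, by induction along the list, that $\tau \leq [s]$ implies $\nu(\tau) \leq u$.

The set $\{q \in Q : q \leq u\}$ is an ideal of $\mbf Q$. By Claim~1 it contains every $q'$ with $q' \pq s_1$ or $q' \pq s_2$. So (D3) settles the case $\tau \in E_{-1}$. If $\tau$ was added as a join, apply the inductive hypothesis to the joinands of $\nu(\tau)$. If $\tau$ was added as a meet, the dual of Definition~\ref{def:over}(2) leaves two possibilities. Either $\tau \leq [s_i]$ for some $i$, and then $\nu(\tau) \leq b(s_i) \leq u$. Or $\tau \leq \sigma \leq [s]$ for some $\sigma$ preceding $\tau$, and then $\nu(\tau) \leq \nu(\sigma) \leq u$. Taking $\tau = [s]$ proves the claim.

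\smallskip\noindent\emph{Claim 3. If $\tau$ was added in round $\ell$, then $\nu(\tau) \in M_\ell$.}
Consider a type $\sigma$ which precedes $\tau$ and is comparable with it. If $\sigma$ was added in some round, then $\nu(\sigma) \in M_\ell$ by induction. Otherwise $\sigma = [q]$ with $q \in Q$, and $q \neq x_m$ for $m > \ell$ because $\tau$ is an $\ell$-type. Again $\nu(\sigma) \in M_\ell$.

\smallskip
Now $[y_i]$ is an $i$-type in $E_i$. Either it is $[q]$ for some $q \in Q \cap M_i$, or Claim~3 applies to it. Hence $b(y_i) \in M_i$. By Claim~2, $b(s)$ is the value of $s$ under $y_i \mapsto b(y_i)$, for every $s \in S$. By Claim~1, $s \pq t$ implies $b(s) \leq b(t)$. Since $\psi$ is positive, (D2) shows that $(b(y_1),\dots,b(y_k))$ is a solution.
\end{proof}

\subsection{The algorithm and its consequences}\label{sub:conseq}

\begin{proof}[Proof of Theorem~\ref{thm:dec}]
For each truth assignment to the atoms of $\theta$ which makes $\theta$ true, take the true atoms as the hypothesis and add the false atoms to $\varphi$ as disjuncts. The given sentence is equivalent to the conjunction of these sentences. There are at most exponentially many of them, each of linear size. So we may assume that $\theta$ is a conjunction of atoms.

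By Lemmas~\ref{lm:reduction} and~\ref{lm:main}, we have to search for a successful diagram. The number $N = |S|$ is linear in the length of the sentence. There are at most $2^{N^2}$ diagrams. For each of them there are at most $4^N$ types, so the sets $E_\ell$ can be computed in time $2^{O(N)}$.

For the last assertion apply Lemma~\ref{lm:reduction} with $\theta$ empty and a single dummy variable $a$, so that $\mbf L * \mbf F(Y)$ is free of rank $|Y|$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dec}]
A positive existential formula holds at the generators of $\mbf L$ iff it holds in every lattice at every tuple satisfying the defining relations. This gives (1). For (2), add to the presentation of $\mbf L$ the finitely many free generators which occur in the given sentence, and use Lemma~\ref{lm:reduction}. Finally, for a nontrivial equational theory, decidability of unification with free function symbols is equivalent to decidability of the positive theory, by Baader and Schulz \cite{BS}.
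\end{proof}

To see that positivity is needed, consider the sentence
\[ \forall \mbf a \,\big(s(\mbf a) \leq t(\mbf a) \OR \exists u \exists v \exists w \ u(v+uw) \nleq uv+uw\big). \]
It holds in all lattices iff $s \leq t$ holds in all modular lattices, and this is undecidable by a theorem of Freese \cite{Fre}.

\section{The positive theory of finitely generated free lattices}\label{sec:finite}

In this section $3 \leq n < \omega$, and $\mbf F = \mbf F_n$ has generators $x,y,z,x_4,\dots,x_n$. We put $r = x_4+\dots+x_n$ if $n > 3$, and $r = xyz$ if $n = 3$.

\subsection{Preliminaries}

We use the following properties of a finitely generated free lattice \cite{Whi}, see \cite[Chapter~I]{FJN}. The generators are join prime and meet prime. If they are partitioned into nonempty sets $A$ and $B$, then every element lies above $\prod A$ or below $\sum B$; we call this \emph{splitting}. Finally, Whitman's condition holds:
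\[ \mathrm{(W)} \qquad \text{if } \textstyle\prod_i u_i \leq \sum_j v_j, \text{ then some } u_i \leq \sum_j v_j \text{ or } \prod_i u_i \leq \text{some } v_j. \]

Let $\op{Gen}(z_1,\dots,z_n)$ be the positive formula saying that every $w$ satisfies $\prod_i z_i \leq w \leq \sum_i z_i$, and also
\[ \textstyle \prod_{i \in A} z_i \leq w \OR w \leq \sum_{i \in B} z_i \]
for each partition of $\{1,\dots,n\}$ into nonempty sets $A$, $B$.

\begin{lm}\label{lm:gen}
$\op{Gen}(\mbf z)$ holds in $\mbf F$ iff\/ $\mbf z$ is an enumeration of the generators.
\end{lm}

\begin{proof}
The generators satisfy $\op{Gen}$ by splitting. Conversely, assume $\op{Gen}(\mbf z)$ and let $w$ be a generator. Let $B = \{i : z_i \leq w\}$ and let $A$ be its complement. Since $w$ is meet prime, $B \neq \varnothing$, and $\prod_{i \in A} z_i \nleq w$ if $A \neq \varnothing$. Whether or not $A$ is empty, we get $w \leq \sum_{i \in B} z_i$. Since $w$ is join prime, $w = z_i$ for some $i$.
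\end{proof}

Every permutation of the generators extends to an automorphism. So, at the cost of a prefix $\exists \mbf z\,(\op{Gen}(\mbf z) \AND \cdots)$, we may use $x,y,z,r$ as constants in positive sentences. (The same proof shows that $\exists \mbf z \op{Gen}(\mbf z)$ fails in $\mbf F_{n+1}$, which recovers \cite[Theorem~1.4]{NPII}.)

The next lemma is a standard consequence of (W).

\begin{lm}\label{lm:refine}
Let $\mbf K \supseteq \mbf F$ be a lattice which satisfies $\mathrm{(W)}$ and in which the generators of\/ $\mbf F$ are join prime. For each $c \in F$ there is a finite set $C \subseteq F$ such that, for all $a,b \in K$,
\[ c \leq a+b \quad\text{implies}\quad c \leq \sum \{c' \in C : c' \leq a \text{ or } c' \leq b\}. \]
\end{lm}

\begin{proof}
Let $C$ be the set of values of the subterms of a term for $c$, and use induction on the term. For a generator use join primeness, and for a join treat the joinands separately. For a meet, (W) says that $c \leq a$, or $c \leq b$, or one of the meetands is below $a+b$.
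\end{proof}

\subsection{The herringbone}

Let $t_m = y$ for even $m$ and $t_m = z$ for odd $m$. Define
\begin{align*}
a_0 &= xz, & a_{m+1} &= x(a_m+t_m), \\
b_{-1} &= r+y, & b_m &= r+t_{m+1}+(r+x+t_{m+1})\,b_{m-1} \qquad (m \geq 0).
\end{align*}
Clearly $a_m \leq a_{m+1} \leq x(y+z)$. The $a_m$ form the spine of a familiar lattice, the herringbone (cf.~\cite{PS}). The $b_m$ are what the J\'onsson--McKenzie algorithm \cite[Chapter~II]{FJN} gives for the largest preimages of its ribs. We verify directly the facts that we need.

\begin{lm}\label{lm:herring}
Let $m \geq -1$ and $w \in F$.
\begin{enumerate}[(1)]
\item Either $t_m \leq w$, or $a_{m+1} \leq w$, or $w \leq b_m$.
\item $a_{m+1} \nleq b_m$, and the sequence $a_0,a_1,\dots$ is strictly increasing.
\item If $a_j \leq w$ for all $j$, then $x(y+z) \leq w$.
\end{enumerate}
\end{lm}

\begin{proof}
(1) For $m = -1$ this is splitting. Let $m \geq 0$, assume the statement for $m-1$, and use induction on a term for $w$. Call $w$ \emph{low} if it is above neither $t_m$ nor $a_{m+1}$; we must show that low elements are below $b_m$. A low generator differs from $t_m$ and $x$, so it is below $r+t_{m+1}$. The joinands of a low join are low.

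Let $w = w_1w_2$ be low. We may assume that neither $w_i$ is low. Then, up to symmetry, $t_m \nleq w_1$, while $a_{m+1} \nleq w_2$ and $t_m \leq w_2$. Splitting gives $w_1 \leq r+x+t_{m+1}$. Since $a_{m+1} \leq a_m+t_m$ and $a_{m+1} \leq t_{m-1}+t_m$, the element $w_2$ is above neither $a_m$ nor $t_{m-1}$. Hence $w_2 \leq b_{m-1}$, and $w \leq b_m$.

\smallskip\noindent
(2) Take two new points $\hat y$, $\hat z$, and let $\hat t_j$ be the one corresponding to $t_j$. Call a subset of $\mathbb N \cup \{\hat y,\hat z\}$ \emph{closed} if it meets $\mathbb N$ in an initial segment, contains $0$ whenever it contains $\hat z$, and contains $j+1$ whenever it contains $j$ and $\hat t_j$. The closed sets form a lattice. Map $\mbf F$ to it by $x \mapsto \mathbb N$, $y \mapsto \{\hat y\}$, $z \mapsto \{\hat z,0\}$, and $x_i \mapsto \varnothing$ for $i \geq 4$. Then $r \mapsto \varnothing$, and by induction
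\[ a_m \mapsto \{0,\dots,m\}, \qquad b_m \mapsto \{0,\dots,m\} \cup \{\hat t_{m+1}\}. \]
Both assertions follow.

\smallskip\noindent
(3) Use induction on a term for $w$. The only generator above $a_1 \geq xy+xz$ is $x$, and meets are immediate. Let $w = w_1+w_2$. We may assume that for all large $j$ the element $a_{j+1} = x(a_j+t_j)$ is below neither $w_1$ nor $w_2$. By (W), $x \leq w$ or $t_j \leq w$ for all large $j$. So $x \leq w$ or $y+z \leq w$.
\end{proof}

From now on we take two steps at a time. Put
\[ I = [xz,\ x(y+z)], \qquad J = [yz,\ y(x+z)]. \]
These intervals are disjoint. For $p,p' \in I$ write $p \sq p'$ if $p \leq p'+y$. For $v,v' \in J$ write $v \sq v'$ if $v \leq v'+x$. Both relations are quasi-orders defined by atomic formulas. Consider the polynomials
\begin{align*}
f(p) &= x(z+x(y+p)), \\
g(d) &= r+y+(r+x+y)(r+z+(r+x+z)d), \\
h(v) &= y(x+z(x+v)).
\end{align*}
Note that $p \sq p'$ implies $f(p) \leq f(p')$, and $v \sq v'$ implies $h(v) \leq h(v')$.

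\begin{defn}
A \emph{triple} is a tuple $\mbf u = (p,d,v)$ with $p \in I$, $v \in J$ and $p+y \leq d \leq r+x+y$. Its \emph{successor} is $\mbf u^+ = (f(p),g(d),h(v))$.
\end{defn}

The successor of a triple is a triple. Indeed, $f$ maps $I$ into $I$, $h$ maps $J$ into $J$, and $p+y \leq d$ gives $x(y+p) \leq (r+x+z)d$, whence $f(p) \leq g(d)$. The \emph{standard triples} $\mbf u_k = (p_k,d_k,v_k)$ are given by
\[ \mbf u_0 = (xz,\ g(r+y),\ y(x+z)), \qquad \mbf u_{k+1} = \mbf u_k^+ . \]
Thus $p_k = a_{2k}$ and $d_k = b_{2k+1}$. By monotonicity of $f$, $g$, $h$, the $p_k$ and the $d_k$ increase and the $v_k$ decrease.

\begin{lm}\label{lm:cells}
For all $j,k \in \mathbb N$:
\begin{enumerate}[(1)]
\item $p_j \sq p_k$ iff $p_j \leq d_k$ iff $j \leq k$;
\item $v_j \sq v_k$ iff $j \geq k$;
\item if $z \nleq w$, then $p_{k+1} \leq w$ or $w \leq d_k$;
\item if $w \in I$ and $w \neq x(y+z)$, then $p_i \leq w \leq d_i$ for some $i$.
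\end{enumerate}
\end{lm}

\begin{proof}
Item (1) follows from $p_k+y \leq d_k$ and Lemma~\ref{lm:herring}(2). The dual automorphism of $\mbf F$ which fixes the generators sends $a_{2k+1}$ to $x+v_k$. So the elements $x+v_k$ decrease strictly, which gives (2). Item (3) is Lemma~\ref{lm:herring}(1) for $m = 2k+1$. For (4), Lemma~\ref{lm:herring}(3) gives a largest $i$ with $p_i \leq w$; now apply (3).
\end{proof}

\subsection{Coding pairs}

For $p \in I$ and $v \in J$ put
\[ \pi(p,v) = z(p+y)(v+x), \qquad \rho(p,v) = z(p+y)+z(v+x). \]
These elements depend only on $p+y$ and $v+x$. It is important that the next lemma holds for arbitrary elements of $I$ and $J$, and not only for standard ones.

\begin{lm}\label{lm:pair}
Let $p,p' \in I$ and $v,v' \in J$.
\begin{enumerate}[(1)]
\item $\pi(p,v)$ is join prime in the lattice $\downarrow\! z$.
\item $\pi(p,v) \leq p'+y$ iff $p \sq p'$, and $\pi(p,v) \leq v'+x$ iff $v \sq v'$.
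\item $\pi(p,v) \leq \rho(p',v')$ iff $p \sq p'$ or $v \sq v'$.
\end{enumerate}
\end{lm}

\begin{proof}
Write $\pi = \pi(p,v)$, and note that $xz \leq \pi$ and $yz \leq \pi$.

(1) Let $\pi \leq a+b \leq z$. Neither $p+y$ nor $v+x$ is below $z$. By (W) and the join primeness of $z$, we get $\pi \leq a$ or $\pi \leq b$.

(2) Suppose $\pi \leq p'+y$ and apply (W). We have $z \nleq p'+y$ because $p'+y \leq x+y$, and $v+x \nleq p'+y$ because $p'+y \leq y+z$. We have $\pi \nleq p'$ because $yz \nleq x$, and $\pi \nleq y$ because $xz \nleq y$. The only remaining possibility is $p+y \leq p'+y$. The converse is clear, and the second statement follows by exchanging $x$ and $y$.

(3) This follows from (1) and (2).
\end{proof}

For $c \in F$ and $i,j \in \mathbb N$ we write
\[ c(j) = i \quad\text{for}\quad \pi(p_i,v_j) \leq c \leq \rho(p_i,v_{j+1}). \]

\begin{lm}\label{lm:codes}
\begin{enumerate}[(1)]
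\item For each $c$ and $j$ there is at most one $i$ with $c(j) = i$.
\item If $i_0 \leq i_1 \leq \dots \leq i_N$, then some $c$ satisfies $c(j) = i_j$ for all $j \leq N$.
\item No $c$ satisfies $c(j) = j$ for all $j \in \mathbb N$.
\end{enumerate}
\end{lm}

\begin{proof}
(1) If $c(j) = i$ and $c(j) = i'$, then $\pi(p_i,v_j) \leq \rho(p_{i'},v_{j+1})$. As $v_j \nsq v_{j+1}$, we get $i \leq i'$. By symmetry $i = i'$.

(2) Take $c = \sum_{j \leq N} \pi(p_{i_j},v_j)$. For $j,k \leq N$ we have $p_{i_j} \leq p_{i_k}$ or $v_j \leq v_{k+1}$, so $c \leq \rho(p_{i_k},v_{k+1})$.

(3) Suppose that $c$ does, and let $C$ be given by Lemma~\ref{lm:refine} for $\mbf K = \mbf F$. For each $j$ we have $\pi(p_j,v_j) \leq c \leq z(p_j+y)+z(v_{j+1}+x)$. By Lemma~\ref{lm:pair}(1) there is $c_j \in C$ which is above $\pi(p_j,v_j)$ and below $z(p_j+y)$ or $z(v_{j+1}+x)$. The second alternative is excluded by Lemma~\ref{lm:pair}(2). As $C$ is finite, $c_j = c_k$ for some $j < k$. Then $\pi(p_k,v_k) \leq p_j+y$, so $p_k \sq p_j$, a contradiction.
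\end{proof}

\subsection{Some auxiliary formulas}

\begin{defn}
A triple $(p,d,v)$ \emph{represents} $k \in \mathbb N$ if
\[ p+y = p_k+y, \qquad v+x = v_k+x, \qquad d \leq d_k . \]
\end{defn}

A triple represents at most one number, and $\mbf u_k$ represents $k$. If $\mbf u$ represents $k$, then $\mbf u^+$ represents $k+1$. Our aim is a positive formula which holds for all standard triples, and only for triples which represent a number.

We use two parameters $c$ and $e$. The first is meant to match $p_k$ with $v_k$, and the second to match $d_k$ with $v_k$. For a triple $\mbf u = (p,d,v)$ we put $q = x(y+z)d$, which lies in $I$; the elements $q_k$ are defined accordingly. For $w \in F$ we put
\[ \tilde w = xz+x(y+z)w. \]
Then $\tilde w \in I$, and $\tilde w = w$ for $w \in I$. In the following positive formulas, $\mbf u$ stands for $(p,d,v)$. The parameters $c$, $e$, and in $\op{Mem}$ also $\ell$, are suppressed.
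\begin{align*}
\op{Slot}(\mbf u) : &\quad \pi(p,v) \leq c \leq \rho(p,h(v)) \AND \pi(q,v) \leq e \leq \rho(q,h(v)); \\
\op{Good}(\mbf u) : &\quad \mbf u \text{ is a triple} \AND \op{Slot}(\mbf u) \AND \op{Slot}(\mbf u^+) \AND \op{Slot}(\mbf u^{++}); \\
\op{List}(c,e,\ell) : &\quad \ell \in I \AND \op{Good}(\mbf u_0) \AND {} \\
&\quad \forall w \,\big(\ell \sq \tilde w \OR \exists \mbf u\,(\op{Good}(\mbf u) \AND p \leq \tilde w \leq d)\big); \\
\op{Mem}(\mbf u') : &\quad \mbf u' = \mbf u_0 \OR \exists \mbf u\,(\op{Good}(\mbf u) \AND p \sq \ell \AND \mbf u' = \mbf u^+); \\
\op{Num}(\mbf u') : &\quad \exists c \exists e \exists \ell\,(\op{List}(c,e,\ell) \AND \op{Mem}(\mbf u')).
\end{align*}
Informally, $\op{List}$ says that the cells of the good triples cover $I$ up to the end marker $\ell$.

\begin{lm}\label{lm:complete}
For every $N$ there are $c,e,\ell$ such that $\op{List}(c,e,\ell)$ holds and $\op{Mem}(\mbf u_k)$ holds for all $k \leq N$.
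\end{lm}

\begin{proof}
Take $c = \sum_{k \leq N+2} \pi(p_k,v_k)$, $e = \sum_{k \leq N+2} \pi(q_k,v_k)$ and $\ell = p_N$. Since the $p_k$ and $q_k$ increase and the $v_k$ decrease, $\op{Slot}(\mbf u_k)$ holds for $k \leq N+2$. So $\mbf u_k$ is good for $k \leq N$. If $p_N \nleq \tilde w$, then $p_k \leq \tilde w \leq d_k$ for some $k < N$, by Lemma~\ref{lm:cells}(4).
\end{proof}

For the converse, fix $c$ and $e$. Say that $k$ is \emph{secured} if
\[ \pi(p_k,v_k) \leq c \leq \rho(p_k,v_{k+1}) \quad\text{and}\quad e \leq \rho(q_k,v_{k+1}). \]
In the next two proofs, each conclusion drawn from an inequality of the form $\pi(\cdot,\cdot) \leq \rho(\cdot,\cdot)$ is an application of Lemma~\ref{lm:pair}(3).

\begin{lm}\label{lm:step}
Suppose that $k$ and $k+1$ are secured, and that $\mbf u = (p,d,v)$ is good with $p \sq p_k \leq d$. Then $\mbf u^+$ represents $k+1$, and $k+2$ is secured.
\end{lm}

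\begin{proof}
Write $\mbf u^+ = (p',d',v')$ and $q' = x(y+z)d'$. From $p \sq p_k$ we get $p' \leq p_{k+1}$. From $p_k+y \leq d$ we get $p_{k+1} \leq d'$, and so $p_{k+1} \leq q'$.

We first determine $v'$. We have
\[ \pi(p_{k+1},v_{k+1}) \leq c \leq \rho(p,v'), \qquad \pi(q',v') \leq e \leq \rho(q_k,v_{k+1}). \]
Since $p_{k+1} \nsq p$, the first gives $v_{k+1} \sq v'$. Since $p_{k+1} \leq q'$ and $q_k+y \leq d_k$, we have $q' \nsq q_k$, so the second gives $v' \sq v_{k+1}$. Thus $v'+x = v_{k+1}+x$ and $h(v') = v_{k+2}$.

Next we use
\[ \pi(p_{k+1},v_{k+1}) \leq c \leq \rho(p',v_{k+2}), \qquad \pi(q',v') \leq e \leq \rho(q_{k+1},v_{k+2}). \]
Neither $v_{k+1}$ nor $v'$ is $\sq v_{k+2}$. So the first gives $p_{k+1} \sq p'$, whence $p'+y = p_{k+1}+y$. The second gives $q' \sq q_{k+1}$, whence $q' \leq d_{k+1}$. It follows that $p_{k+2} \nleq d'$, for otherwise $p_{k+2} \leq q' \leq d_{k+1}$. Also $z \nleq d'$, as $d' \leq r+x+y$. By Lemma~\ref{lm:cells}(3), $d' \leq d_{k+1}$. Hence $\mbf u^+$ represents $k+1$.

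Consequently $\mbf u^{++} = (p_{k+2},d'',v_{k+2})$ with $d'' \leq d_{k+2}$. As $\rho$ preserves order, $\op{Slot}(\mbf u^{++})$ shows that $k+2$ is secured.
\end{proof}

\begin{lm}\label{lm:sound}
If\/ $\op{List}(c,e,\ell)$ and $\op{Mem}(\mbf u')$ hold, then $\mbf u'$ is a triple which represents a number.
\end{lm}

\begin{proof}
Since $\mbf u_0$ is good, $0$ and $1$ are secured. Suppose that $k$ and $k+1$ are secured and $\ell \nsq p_k$. Taking $w = p_k$ in $\op{List}$, we obtain a good triple with $p \leq p_k \leq d$. So $k+2$ is secured, by Lemma~\ref{lm:step}. By Lemma~\ref{lm:codes}(3), not all numbers are secured. Hence there is a least $m$ with $\ell \sq p_m$, and all $k \leq m+1$ are secured.

We may assume that $\mbf u' = \mbf u^+$, where $\mbf u = (p,d,v)$ is good and $p \sq \ell$. Let $k \leq m$ be least with $p \sq p_k$. By Lemma~\ref{lm:step} it suffices to show that $p_k \leq d$. For $k = 0$ this holds because $xz \leq p \leq d$. Let $k > 0$. From
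\[ \pi(p,v) \leq c \leq \rho(p_{k-1},v_k) \]
and $p \nsq p_{k-1}$ we get $v \sq v_k$. So $h(v) \leq v_{k+1}$, and therefore $v_k \nsq h(v)$. Now
\[ \pi(p_k,v_k) \leq c \leq \rho(p,h(v)) \]
gives $p_k \leq p+y \leq d$.
\end{proof}

\subsection{Interpreting arithmetic}

We use an intermediate language $\mathcal A$, with \emph{number variables} ranging over $\mathbb N$ and \emph{code variables} ranging over $F$. Number terms are built from number variables and $0$ by $j \mapsto j+1$. The atomic formulas are $i \leq j$ and $c(j) = i$, for number terms $i,j$ and a code variable $c$. Formulas are built by $\&$, $\mathrm{OR}$, existential quantifiers of both sorts, and universal quantifiers over numbers. There is no negation.

\begin{lm}\label{lm:translate}
To each $\mathcal A$-formula $\chi$ one can effectively assign a positive lattice formula $\chi^\sharp$ with constants $x,y,z,r$, not depending on $n$, in which each number variable is replaced by three variables, with the following property. For any triples representing given numbers, and any codes, $\chi^\sharp$ holds in $\mbf F$ iff $\chi$ holds of these numbers and codes.
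\end{lm}

\begin{proof}
Translate $0$ by $\mbf u_0$ and $j \mapsto j+1$ by the successor. If the terms $i$ and $j$ are translated by $(p,d,v)$ and $(p',d',v')$, translate $i \leq j$ by $p \sq p'$, and $c(j) = i$ by $\pi(p,v') \leq c \leq \rho(p,h(v'))$. This is correct by Lemma~\ref{lm:cells}(1), and because $\pi$, $\rho$, $h$ depend only on $p+y$ and $v'+x$.

Connectives and code quantifiers are left unchanged. Translate $\exists j\,\chi$ by $\exists \mbf u\,(\op{Num}(\mbf u) \AND \chi^\sharp)$. This is correct by Lemmas~\ref{lm:complete} and~\ref{lm:sound}. Finally, translate $\forall j\,\chi$ by
\begin{equation}\label{eq:forall}
\forall w\,\big(x(y+z) \leq \tilde w \OR \exists \mbf u\,(\op{Num}(\mbf u) \AND p \sq \tilde w \AND \tilde w \leq d \AND \chi^\sharp)\big).
\end{equation}
If $\chi$ holds for all numbers, then \eqref{eq:forall} holds by Lemma~\ref{lm:cells}(4), with standard triples as witnesses. Conversely, assume \eqref{eq:forall} and take $w = p_k$. The first disjunct fails, so there is a witness $\mbf u$, which represents some number $j$. Then $p_j \sq p_k \leq d \leq d_j$, so $j = k$ by Lemma~\ref{lm:cells}(1). Hence $\chi$ holds for $k$.
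\end{proof}

In the next lemma, $+$ and $\cdot$ are the operations of $\mathbb N$.

\begin{lm}\label{lm:plus}
The graphs of addition and multiplication are definable in $\mathcal A$.
\end{lm}

\begin{proof}
Let $\op{Shift}(c,a,N)$ be the formula
\[ c(0) = a \AND \forall j\,\big(N \leq j \OR \exists i\,(c(j) = i \AND c(j+1) = i+1)\big). \]
By Lemma~\ref{lm:codes}(1) it holds iff $c(j) = a+j$ for all $j \leq N$, and by Lemma~\ref{lm:codes}(2) such a $c$ exists. So $a+b = m$ iff $\exists c\,(\op{Shift}(c,a,b) \AND c(b) = m)$. Likewise, $a \cdot b = m$ iff there are $c,c'$ such that
\begin{gather*}
\op{Shift}(c,a,m) \AND c'(0) = 0 \AND c'(b) = m \AND {} \\
\forall j\,\big(b \leq j \OR \exists i \exists i'\,(i \leq m \AND c'(j) = i \AND c(i) = i' \AND c'(j+1) = i')\big).
\end{gather*}
Indeed, these conditions force $c'(j) = a \cdot j$ for $j \leq b$, and this sequence has a code by Lemma~\ref{lm:codes}(2).
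\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:arith}]
Write a sentence of arithmetic using $\leq$, $0$, the successor, and the graphs of addition and multiplication, with negations only in front of atoms. These negations can be removed. The negation of $i \leq j$ is $j+1 \leq i$. The negation of $a+b = m$ says that $a+b = m'$ for some $m'$ with $m+1 \leq m'$ or $m'+1 \leq m$, and multiplication is similar. By Lemmas~\ref{lm:plus}, \ref{lm:translate} and~\ref{lm:gen}, we obtain effectively a positive sentence without constants which holds in $\mbf F$ iff the given sentence holds in $\mathbb N$. Conversely, $\mbf F$ is a computable structure by Whitman's algorithm, so its whole first-order theory many-one reduces to that of $\mathbb N$.

For the second assertion we use the unsolvability of Hilbert's tenth problem \cite{Mat}. By the proof of Lemma~\ref{lm:plus}, solvability in $\mathbb N$ of a polynomial equation is expressed by an $\mathcal A$-sentence of a special form: a block of existential quantifiers, followed by a conjunction of atoms and of formulas $\forall j\,(N \leq j \OR \chi)$ with $\chi$ existential.

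Translate it as in Lemma~\ref{lm:translate}, with two changes. First, put a single prefix $\exists c \exists e \exists \ell\,(\op{List}(c,e,\ell) \AND \cdots)$ in front, with new variables, and use the existential formula $\op{Mem}$ everywhere in place of $\op{Num}$. Second, translate $\forall j\,(N \leq j \OR \chi)$ by \eqref{eq:forall} for $\chi$, with the first disjunct replaced by $p' \sq \tilde w$, where $p'$ is the first entry of the triple for $N$.

If the translation holds, then so does the $\mathcal A$-sentence: use Lemma~\ref{lm:sound}, and take $w = p_j$ for $j < N$. If the $\mathcal A$-sentence holds, then only finitely many numbers are needed to witness it, and the translation holds by Lemmas~\ref{lm:complete} and~\ref{lm:cells}(4). After adding $\op{Gen}$, we have an existential block followed by a conjunction of positive $\forall\exists$-formulas. This is equivalent to a positive $\exists\forall\exists$-sentence.
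\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:arith}]
For (1), compose the two reductions in the preceding proof. For (2), note that the $n$-generated lattices are the homomorphic images of $\mbf F_n$. For (3), let $\mbf L$ have $m$ generators. There are surjective homomorphisms
\[ \mbf F_{n+m} \twoheadrightarrow \mbf L * \mbf F_n \twoheadrightarrow \mbf F_3 \]
which fix $x,y,z$, where the second sends all other generators to $xyz$. Interpret $r$ in the middle lattice as the image of $r \in F_{n+m}$; it is then sent to $r \in F_3$. For an $\mathcal A$-sentence $\chi$, the positive sentence $\chi^\sharp$ has the truth value of $\chi$ at both ends. So it has this truth value in the middle as well.
\end{proof}

\section{Ideals and cuts}\label{sec:DM}

In this section $3 \leq n < \omega$, ideals are nonempty, and $\mbf D = \op{DM}(\mbf F_n)$. Nation and Paolini proved that $\mbf D$ is a retract of $\op{Id}(\mbf F_n)$ \cite[Section~1]{NPI}. So every positive sentence true in $\op{Id}(\mbf F_n)$ is true in $\mbf D$. For the converse we use an ultrapower.

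\begin{lm}\label{lm:DW}
The lattice $\mbf D$ satisfies $\mathrm{(W)}$, and the generators of\/ $\mbf F_n$ are join prime in $\mbf D$.
\end{lm}

\begin{proof}
Since $\mbf D$ embeds in $\op{Id}(\mbf F_n)$, it is enough to check (W) there; this is well known. Suppose that ideals with $A_1 \cap A_2 \subseteq B_1+B_2$ violate it. Choose $u \in A_1 \cap A_2$ outside $B_1 \cup B_2$, and choose $a_i \in A_i$ outside $B_1+B_2$ with $a_i \geq u$. Then $a_1a_2 \leq b_1+b_2$ for some $b_i \in B_i$, and this violates (W) in $\mbf F_n$.

Every element of $\mbf D$ is a join of elements of $\mbf F_n$. So, by splitting, it lies above a given generator or below the join of the other generators. Hence that generator is join prime.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:DM}]
Let $\mbf K$ be the ultrapower of $\mbf D$ by a nonprincipal ultrafilter on $\mathbb N$. It contains $\mbf F_n$ and has the same least element. The properties in Lemma~\ref{lm:DW} are first-order, so they hold in $\mbf K$. Define
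\[ \eta : \mbf K \to \op{Id}(\mbf F_n), \qquad \eta(w) = \{c \in F_n : c \leq w\}. \]
This map clearly preserves meets, and it preserves joins by Lemma~\ref{lm:refine}. Every ideal of $\mbf F_n$ has a cofinal sequence $c_0 \leq c_1 \leq \cdots$, and is the image of the class of that sequence. So $\eta$ is onto. A positive sentence true in $\mbf D$ is true in $\mbf K$, and therefore in $\op{Id}(\mbf F_n)$.
\end{proof}

\end{document}
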